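\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sym}{\operatorname{sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ta}{\operatorname{Ta}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

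\title[Non-vanishing of symmetric cube $L$-functions]
{Non-vanishing of symmetric cube $L$-functions of prime and squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetric cube $L$-function, non-vanishing, cubic moment, quaternion algebra, Hecke algebra, cubic field.}
\subjclass[2020]{11F67, 11F33, 11F80, 11G18}

\begin{abstract}
In this paper, we prove non-vanishing results for central values of symmetric cube $L$-functions in the level aspect. For every prime $N>3$ with $N\equiv 3 \pmod 8$, there is a newform $f$ of weight $2$ and level $N$ such that $L(1/2,\sym^3 f)L(1/2,f)\neq 0$. The same holds for every squarefree $N>3$ in this progression, in each Atkin--Lehner eigenspace of root number $+1$. We also obtain such forms for almost all odd squarefree levels. By the Gross--Kudla formula, the problem is to find an eigenform on a definite quaternion algebra with non-zero cubic moment. We show that a weighted sum of these cubic moments is congruent modulo $2$ to the trace of Frobenius on a local Hecke algebra, and hence is odd.
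\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A basic question about a family of $L$-functions is whether it has members that do not vanish at the central point. For squarefree $N$, let $H(N)$ be the set of normalized newforms $f(z)=\sum_{n\geq1}a_f(n)e^{2\pi inz}$ of weight $2$ on $\Gamma_0(N)$. We normalize all $L$-functions to have central point $1/2$. The symmetric cube $L$-function $L(s,\sym^3f)$ has degree $4$ and conductor $N^3$, and it is entire by Kim and Shahidi \cite{KS99}. For $p\mid N$ we have $a_f(p)=\pm1$, so $H(N)$ is the disjoint union of the sets
\[
H(N;D):=\{f\in H(N): a_f(p)=1 \text{ for } p\mid D,\ \ a_f(p)=-1\text{ for } p\mid N/D\},\qquad D\mid N.
\]
For $f\in H(N;D)$, both $L(s,f)$ and $L(s,\sym^3f)$ have root number $-\mu(D)$ (see \cite{GK92}). One expects that the central value is rarely zero when the root number is $+1$. In particular, the following should be true.

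\begin{conjecture}\label{conj}
For every sufficiently large squarefree $N$, there exists $f\in H(N)$ such that $L(1/2,\sym^3f)\neq0$.
\end{conjecture}

For lower degree, such questions are answered by computing moments. Duke \cite{Duke95} proved that $L(1/2,f)\neq 0$ for many $f$ of each large prime level, and a positive proportion is known (see e.g. Iwaniec and Sarnak \cite{IS00}). For the symmetric square, a positive proportion was obtained by Blomer \cite{Blo08} for prime level with quadratic nebentypus, and by Khan \cite{Khan10} in the weight aspect.

Much less is known for the symmetric cube. Using a criterion of Ginzburg, Jiang and Rallis \cite{GJR01}, Hoffstein, Jung and Lee \cite{HJL23} proved non-vanishing for infinitely many Hecke--Maass cusp forms over $\Q(\sqrt{-3})$. Recently, Huang and S\"odergren \cite{HS26} evaluated the first moment for Hecke--Maass forms on $\SL_2(\Z)$, and the first moment of the central derivatives in the holomorphic weight aspect. In these works the level is fixed. In the level aspect, the first moment involves $a_f(n^3)$ with $n^3$ as large as $N^{9/2}$, far beyond the range where the Petersson formula gives an asymptotic. To our knowledge, it was not known that $L(1/2,\sym^3f)\neq0$ for infinitely many newforms of weight $2$ and squarefree level.

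This paper proves Conjecture \ref{conj} for all $N\equiv3\pmod 8$, and for almost all odd $N$.

\subsection{Non-vanishing in the level aspect}
Our first result says that for $N\equiv 3\pmod 8$, the root number is the only obstruction to finding such a form in $H(N;D)$.

\begin{theorem}\label{thm:3mod8}
Let $N>3$ be squarefree with $N\equiv3\pmod8$. Then for every $D\mid N$ with $\mu(D)=-1$, there exists $f\in H(N;D)$ such that
\begin{equation}\label{eqn:NV}
L(1/2,\sym^3f)>0\quad\text{and}\quad L(1/2,f)\neq0.
\end{equation}
In particular, for every prime $N>3$ with $N\equiv 3\pmod 8$, some $f\in H(N)$ satisfies \eqref{eqn:NV}.
\end{theorem}

\begin{theorem}\label{thm:almostall}
For all but $o(X)$ odd squarefree $N\leq X$, at least $2^{\omega(N)-2}$ forms $f\in H(N)$ satisfy \eqref{eqn:NV}.
\end{theorem}

Both results come from the following criterion in terms of cubic fields.

\begin{theorem}\label{thm:main}
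Let $N_0$ be odd and squarefree, let $F$ be a cubic field of discriminant $d_F\in\{\pm N_0,\pm4N_0\}$, and let $q$ be an odd prime. Assume that neither $2$ nor $q$ splits in $K=\Q(\sqrt{d_F})$. Put $N=\operatorname{lcm}(N_0,q)$. Then for every $D$ with $q\mid D\mid N$ and $\mu(D)=-1$, there exists $f\in H(N;D)$ satisfying \eqref{eqn:NV}.
\end{theorem}

We do not prove Conjecture \ref{conj} in full. Theorem \ref{thm:main} does not apply to even levels, or to prime levels for which there is no suitable cubic field. It also gives only one form in each $H(N;D)$, which is far from a positive proportion.

\subsection{The cubic moment of quaternionic eigenforms}
Let $\mu(D)=-1$. A newform $f\in H(N)$ corresponds to a Hecke eigenfunction $\phi_f$ on a finite weighted set, the class set of an Eichler order in the definite quaternion algebra of discriminant $D$. For prime $N$, this is the set of supersingular elliptic curves in characteristic $N$. By the formula of Gross and Kudla \cite{GK92}, \eqref{eqn:NV} holds as soon as the cubic moment $\langle\phi_f^3,1\rangle$ is non-zero.

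Suppose first that $\phi_f$ is integer valued, and ignore the weights. Since $n^3\equiv n^2\pmod 2$, we have $\langle\phi_f^3,1\rangle\equiv\langle\phi_f,\phi_f\rangle\pmod 2$. This parity argument was combined with the Gross--Kudla formula by Kazalicki and Kohen \cite{KK18} in their work on elliptic curves of odd modular degree. It gives no information if $\langle\phi_f,\phi_f\rangle$ is even, which is the typical situation when $f$ is congruent to another newform modulo $2$.

We therefore treat a whole congruence class at once. The field $F$ gives a Galois representation $\rho$ with image $S_3\cong\GL_2(\F_2)$. Let $H_\rho$ be the set of $f\in H(N)$ which reduce to $\rho$, and let $A$ be the $2$-adic Hecke algebra of $H_\rho$. We will prove that, for a suitable normalization of the $\phi_f$,
\begin{equation}\label{eqn:idea}
\sum_{f\in H_\rho}\frac{\langle\phi_f^3,1\rangle}{\langle\phi_f,\phi_f\rangle}
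\equiv\tr\big(a\mapsto a^2\mid A/2A\big)\pmod 2.
\end{equation}
The individual terms need not be $2$-adic integers. The ring $A$ is local with residue field $\F_2$, so the right hand side is $1$ whatever the size of $H_\rho$.

To prove \eqref{eqn:idea}, we need the lattice of $2$-adic quaternionic forms belonging to $\rho$ to be free over $A$. We deduce this from the mod $2$ multiplicity one theorem (see Buzzard \cite{Buz00}), by the method of character groups due to Mazur and Ribet \cite{Rib90a} and developed by Helm \cite{Helm07}. We give the argument in full, because the residue characteristic is often assumed to be odd there. For prime $N\equiv 3\pmod 8$, the mod $2$ forms that we use were studied by Kedlaya and Medvedovsky \cite{KM19}.

\subsection{Structure of the paper and notations}
In \S\ref{sec:levels}, we deduce Theorems \ref{thm:3mod8} and \ref{thm:almostall} from Theorem \ref{thm:main}. In \S\ref{sec:cubic}, we reduce Theorem \ref{thm:main} to Lemmas \ref{lemma:structure}, \ref{lemma:free} and \ref{lemma:congruence}. In \S\ref{sec:mod2}, we prove Lemma \ref{lemma:congruence}, which is \eqref{eqn:idea}. In \S\ref{sec:prelim}, we collect the known results needed for the other two lemmas, and we prove these lemmas in \S\ref{sec:free}.

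The letters $p,q,r,\ell$ denote primes, $\mu$ is the M\"obius function, and $\omega(N)$ is the number of prime factors of $N$. We write $G_p\subset G_\Q$ for a decomposition group at $p$. We fix an isomorphism $\mathbb{C}\cong\Qb$, and congruences between Hecke eigenvalues are taken modulo the maximal ideal of $\overline{\Z}_2$. For a newform $f$, we denote by $\bar\rho_f:G_\Q\to\GL_2(\overline{\F}_2)$ its semisimple residual representation.

\section{Cubic fields and admissible levels}\label{sec:levels}
In this section, we assume Theorem \ref{thm:main}.

\begin{lemma}\label{lemma:field}
Let $N_0>3$ be squarefree with $N_0\equiv3\pmod8$. Then $2$ is inert in $K=\Q(\sqrt{-N_0})$, and there is a cubic field of discriminant $-N_0$ or $-4N_0$.
\end{lemma}
\begin{proof}
The discriminant of $K$ is $-N_0\equiv5\pmod 8$, so $2$ is inert. The units of $K$ are $\pm1$, so the order $\Z[\sqrt{-N_0}]$ of conductor $2$ has class number $2(1+\frac12)h_K=3h_K$. Hence its ring class field contains a cyclic cubic extension of $K$, of conductor $c\in\{1,2\}$. This extension has Galois group $S_3$ over $\Q$, and its cubic subfields have discriminant $-c^2N_0$.
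\end{proof}

\subsection{Proof of Theorem \ref{thm:3mod8}}
Take $N_0=N$, let $F$ be given by Lemma \ref{lemma:field}, and let $q$ be any prime factor of $D$. Then $2$ is inert and $q$ is ramified in $K$, so Theorem \ref{thm:main} applies.

\subsection{Proof of Theorem \ref{thm:almostall}}
Let $N$ be odd and squarefree. Call a prime $q\mid N$ \emph{good} for $N$ if
\[
N/q>3,\qquad N/q\equiv3\pmod8,\qquad \Big(\frac{-N/q}{q}\Big)=-1.
\]
If $q$ is good, then by Lemma \ref{lemma:field} we can apply Theorem \ref{thm:main} with $N_0=N/q$. There are $2^{\omega(N)-2}$ choices of $D$, and they give distinct forms. So it suffices to show that almost all $N$ have a good prime.

Fix $y\geq 3$ and put $P=\prod_{2<p\leq y}p$. Write $N=dm$ with $d=(N,P)$. Among the odd squarefree integers, a given $d\mid P$ occurs with density
\[
\prod_{p\mid d}\frac1{p+1}\prod_{p\mid P/d}\frac p{p+1},
\]
and for fixed $d$, the cofactor $m$ is equidistributed in the reduced classes modulo $8P$. Fix $d$ and the class $a$ of $3N$ modulo $8$. A prime $q\mid d$ satisfies $N/q\equiv3\pmod 8$ exactly when $q\equiv a\pmod8$. Let $\omega_a(d)$ be the number of these primes. For each of them, the condition on the Legendre symbol selects half of the reduced classes of $m$ modulo $q$, and these conditions are independent. Also $N/q>3$ once $N>3y$. Thus the proportion of such $N$ with no good prime $q\leq y$ is $2^{-\omega_a(d)}$.

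Averaging over $d$ and $a$, the odd squarefree integers with no good prime have relative upper density at most
\[
\frac14\sum_{a\in(\Z/8\Z)^\times}\ \prod_{\substack{p\leq y\\ p\equiv a\ (\mathrm{mod}\ 8)}}\Big(1-\frac1{2(p+1)}\Big).
\]
This tends to $0$ as $y\to\infty$, and Theorem \ref{thm:almostall} follows.

\section{The cubic moment and central values}\label{sec:cubic}
\subsection{Eigenforms on definite quaternion algebras}
Let $N$ be squarefree and $D\mid N$ with $\mu(D)=-1$. Let $B$ be the definite quaternion algebra over $\Q$ of discriminant $D$, and let $R\subset B$ be an Eichler order of level $N/D$. The class set
\[
\X_{D,N}:=B^\times\backslash\widehat B^\times/\widehat R^\times
\]
is finite. If $x\in\X_{D,N}$ is represented by $g\in\widehat B^\times$, put $\Gamma_x=(B^\times\cap g\widehat R^\times g^{-1})/\{\pm1\}$ and $w_x=|\Gamma_x|$. For functions on $\X_{D,N}$, we use the bilinear pairing
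\[
\langle\phi,\psi\rangle:=\sum_{x}\frac{\phi(x)\psi(x)}{w_x}.
\]
For $\ell\nmid N$, identify $R_\ell$ with $M_2(\Z_\ell)$. The Hecke operator is
\begin{equation}\label{eqn:Hecke}
(T_\ell\phi)(g)=\sum_h\phi(gh),
\end{equation}
where $h$ runs over $R_\ell^\times\operatorname{diag}(\ell,1)R_\ell^\times/R_\ell^\times\cong\mathbb P^1(\F_\ell)$. For $p\mid N$, the Atkin--Lehner operator $W_p$ is induced by an involution of $\X_{D,N}$ which preserves the weights. All these operators commute and are self-adjoint.

Let $\mathbf 1_x$ be the indicator function of $x$. We view divisors on $\X_{D,N}$ as functions by $[x]\mapsto w_x\mathbf 1_x$. This respects the action of $T_\ell$, and the degree becomes $\phi\mapsto\langle\phi,1\rangle$.

\begin{lemma}\label{lemma:JL}
As a module over the $T_\ell$ with $\ell\nmid N$, the space of complex functions on $\X_{D,N}$ orthogonal to $1$ is isomorphic to the $D$-new subspace of $S_2(\Gamma_0(N))$. For $f\in H(N)$, the corresponding eigenspace is a line $\mathbb C\phi_f$ which contains a non-zero real function, and
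\[
W_p\phi_f=a_f(p)\phi_f\quad(p\mid D),\qquad W_p\phi_f=-a_f(p)\phi_f\quad(p\mid N/D).
\]
\end{lemma}
\begin{proof}
This is the correspondence of Eichler and Jacquet--Langlands. See \cite{JL70} and \cite{GK92}.
\end{proof}

In particular, the $\phi_f$ are mutually orthogonal and $\langle\phi_f,\phi_f\rangle\neq0$.

\begin{lemma}\label{lemma:GK}
Let $f\in H(N)$. If $\langle\phi_f^3,1\rangle\neq0$, then $f\in H(N;D)$ and \eqref{eqn:NV} holds.
\end{lemma}
\begin{proof}
Take $\phi_f$ real. We have $\langle(W_p\phi_f)^3,1\rangle=\langle\phi_f^3,1\rangle$, so $W_p\phi_f=\phi_f$ for all $p\mid N$. By Lemma \ref{lemma:JL}, this means that $f\in H(N;D)$. For such $f$, the formula of Gross and Kudla \cite[\S 11]{GK92} (see also \cite{BSP96}) states that
\[
L(1/2,f\times f\times f)=c_f\,\frac{\langle\phi_f^3,1\rangle^2}{\langle\phi_f,\phi_f\rangle^3}
\]
with $c_f>0$. Now $L(s,f\times f\times f)=L(s,\sym^3f)L(s,f)^2$, both factors are entire, and $L(1/2,f)$ is real. This gives \eqref{eqn:NV}.
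\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
From now on, $F,K,N_0,q,N$ are as in Theorem \ref{thm:main}. Since $|d_F|\geq23$, we have $N_0>1$. Hence $d_F$ is not a square and $K\neq\Q(i)$. The Galois closure of $F$ gives an absolutely irreducible representation
\[
\rho:G_\Q\twoheadrightarrow S_3\cong\GL_2(\F_2).
\]
Elements of order $3$ have trace $1$. Transpositions have trace $0$, and their invariants and coinvariants are one-dimensional. Put
\[
H_\rho:=\{f\in H(N): a_f(\ell)\equiv\tr\rho(\Frob_\ell)\text{ for all }\ell\nmid2N\}.
\]
Let $A$ be the $\Z_2$-subalgebra of $\prod_{f\in H_\rho}\overline\Z_2$ generated by the tuples $(a_f(p))_f$, where $p$ runs over all primes.

Let $\mathbb T$ be the polynomial ring over $\Z_2$ in the symbols $T_\ell$ with $\ell\nmid2N$. Let $\fn$ be the kernel of the map $\mathbb T\to\F_2$ given by $T_\ell\mapsto\tr\rho(\Frob_\ell)$. If a $\mathbb T$-module $M$ is finitely generated over $\Z_2$, then its localization $M_\fn$ is a direct summand $eM$, where $e$ is an idempotent in the image of $\mathbb T$ in $\End(M)$.

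Call $D$ \emph{admissible} if $q\mid D\mid N$ and $\mu(D)=-1$. For admissible $D$, let $\mathcal M_D$ be the module of all functions $\X_{D,N}\to\Z_2$, and put
\[
\Lambda_D:=(\mathcal M_D)_\fn=e\mathcal M_D.
\]

\begin{lemma}\label{lemma:structure}
The set $H_\rho$ is non-empty, and $A$ is a local ring with residue field $\F_2$. For admissible $D$, we have
\begin{equation}\label{eqn:decomp}
\Lambda_D\otimes\Qb=\bigoplus_{f\in H_\rho}\Qb\,\phi_f,
\end{equation}
and $u(x)\in w_x\Z_2$ for all $u\in\Lambda_D$ and $x\in\X_{D,N}$.
\end{lemma}

The lattice $\Lambda_D$ is stable under $T_\ell$ for all $\ell\nmid N$, including $\ell=2$, and under all $W_p$. So by Lemma \ref{lemma:JL} and \eqref{eqn:decomp}, it is a faithful $A$-module, where $(\alpha_f)_f\in A$ multiplies $\phi_f$ by $\alpha_f$.

\begin{lemma}\label{lemma:free}
For admissible $D$, the $A$-module $\Lambda_D$ is free of rank one.
\end{lemma}

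\begin{lemma}\label{lemma:congruence}
Let $D$ be admissible and $\Lambda_D=Av$. Then $\langle\phi_f,v\rangle\neq0$ for all $f\in H_\rho$. If we scale $\phi_f$ so that $\langle\phi_f,v\rangle=1$, then
\[
\sum_{f\in H_\rho}\frac{\langle\phi_f^3,1\rangle}{\langle\phi_f,\phi_f\rangle}\in1+2\Z_2.
\]
\end{lemma}

Assume these three lemmas. The last sum is non-zero, so $\langle\phi_f^3,1\rangle\neq0$ for some $f\in H_\rho$. Theorem \ref{thm:main} now follows from Lemma \ref{lemma:GK}.

\section{The cubic moment modulo $2$}\label{sec:mod2}
In this section, we assume Lemma \ref{lemma:structure} and prove Lemma \ref{lemma:congruence}. We fix an admissible $D$ and write $\Lambda=\Lambda_D$.

\subsection{The reproducing kernel}
By the last assertion of Lemma \ref{lemma:structure}, the pairing $\langle\cdot,\cdot\rangle$ takes values in $\Z_2$ on $\Lambda$. For $x\in\X_{D,N}$, put
\[
\delta_x:=e\mathbf 1_x\in\Lambda,\qquad k_x:=w_x\delta_x\in\Lambda.
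\]
Let $u\in\Lambda$. Since $e$ is self-adjoint and $u=eu=\sum_xu(x)\delta_x$, we have
\begin{equation}\label{eqn:kernel}
\langle u,k_x\rangle=u(x),\qquad u=\sum_x\langle u,\delta_x\rangle k_x.
\end{equation}

\begin{lemma}\label{lemma:selfdual}
The pairing induces an isomorphism of $A$-modules $\Lambda\cong\Hom(\Lambda,\Z_2)$.
\end{lemma}
\begin{proof}
The map is $A$-linear because the $\phi_f$ are orthogonal. It is injective by the first identity in \eqref{eqn:kernel}. By the second, any $\lambda\in\Hom(\Lambda,\Z_2)$ is given by pairing with $\sum_x\lambda(k_x)\delta_x\in\Lambda$.
\end{proof}

\subsection{Proof of Lemma \ref{lemma:congruence}}
Since $A$ acts faithfully, the map $a\mapsto av$ is a bijection from $A$ to $\Lambda$. We use it to define a commutative product on $\Lambda$:
\[
(av)*(bv):=abv\qquad(a,b\in A).
\]
We will compute
\[
\mathcal C:=\sum_x\langle k_x*k_x,\delta_x\rangle\in\Z_2
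\]
in two ways.

First we use the spectral decomposition \eqref{eqn:decomp}. Write $v=\sum_fv_f$ with $v_f\in\Qb\phi_f$. Each $v_f$ is non-zero because $v$ generates $\Lambda$. Hence $\langle\phi_f,v\rangle=\langle\phi_f,v_f\rangle\neq0$, and after the scaling we have
\[
v_f=\frac{\phi_f}{\langle\phi_f,\phi_f\rangle}.
\]
In the basis $\{v_f\}$, the product $*$ is coordinatewise multiplication, and the coordinates of $u$ are $\langle u,\phi_f\rangle$. So \eqref{eqn:kernel} gives
\[
k_x=\sum_{f\in H_\rho}\phi_f(x)v_f,\qquad k_x*k_x=\sum_{f\in H_\rho}\phi_f(x)^2v_f.
\]
Since $\langle v_f,\delta_x\rangle=v_f(x)/w_x$, we get
\begin{equation}\label{eqn:spectral}
\mathcal C=\sum_{f\in H_\rho}\sum_x\frac{\phi_f(x)^2v_f(x)}{w_x}
=\sum_{f\in H_\rho}\frac{\langle\phi_f^3,1\rangle}{\langle\phi_f,\phi_f\rangle}.
\end{equation}

Next we reduce modulo $2$. The map $\Phi(u)=u*u$ is an $\F_2$-linear endomorphism of $\Lambda/2\Lambda$. By \eqref{eqn:kernel}, we have $\Phi(u)=\sum_x\langle u,\delta_x\rangle\Phi(k_x)$, which expresses $\Phi$ as a sum of maps of rank at most one. Taking traces, we get
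\begin{equation}\label{eqn:trace}
\tr\Phi=\sum_x\langle\Phi(k_x),\delta_x\rangle\equiv\mathcal C\pmod2.
\end{equation}
Under $\Lambda/2\Lambda\cong A/2A$, the map $\Phi$ is $a\mapsto a^2$. By Lemma \ref{lemma:structure}, $A/2A$ is a finite local ring with residue field $\F_2$. Thus $A/2A=\F_2\oplus I$, where $I$ is a nilpotent ideal. Squaring is the identity on $\F_2$ and a nilpotent endomorphism of $I$, so $\tr\Phi=1$. Together with \eqref{eqn:spectral} and \eqref{eqn:trace}, this proves Lemma \ref{lemma:congruence}.

\begin{remark}
Let $N=D=43$. There are four classes, of weights $2,1,1,1$, and
\[
T_2=\begin{pmatrix}1&2&0&0\\1&0&1&1\\0&1&0&2\\0&1&2&0\end{pmatrix}.
\]
All three newforms lie in $H_\rho$, and we can take $v=k_x$ with $x$ the third class. The scaled eigenfunctions are $(0,0,1,-1)$ and $(\mp2\sqrt2,\,-2\pm\sqrt2,\,1,\,1)$. Their contributions to \eqref{eqn:spectral} are $0$, $-\frac32$ and $-\frac32$, so $\mathcal C=-3$.
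\end{remark}

\section{Preliminaries on Galois representations and Jacobians}\label{sec:prelim}
All results in this section are known. Every newform here has weight $2$ and trivial character.

\subsection{Modular forms modulo $2$}
\begin{lemma}\label{lemma:modular}
Let $\sigma:G_\Q\to\SL_2(\overline\F_2)$ be continuous and irreducible, with Serre weight $2$ and prime-to-$2$ conductor $M$. Assume that $\sigma$ is not induced from $\Q(i)$.
\begin{enumerate}
\item[(i)] There is a newform $f$ of level $M$ with $\bar\rho_f\cong\sigma$.
\item[(ii)] If $p\nmid2M$ and $\tr\sigma(\Frob_p)=0$, then there is a newform $f$ with $\bar\rho_f\cong\sigma$ whose level divides $pM$ and is divisible by $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is a case of Serre's conjecture \cite[Theorem 1.2]{KW09}. The character can be taken trivial by Carayol's lemma \cite{Car89} (see also \cite{Edi97}), as $\sigma$ is not induced from $\Q(i)$. Part (ii) is Ribet's level raising theorem \cite[Theorem 1]{Rib90b}.
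\end{proof}

\begin{lemma}\label{lemma:at2}
Let $f$ be a newform of odd level. If $a_f(2)\equiv0$, then $\bar\rho_f|_{G_2}$ is irreducible. Otherwise, it has a one-dimensional unramified quotient on which $\Frob_2$ acts by the reduction of $a_f(2)$.
\end{lemma}
\begin{proof}
These are theorems of Fontaine and Deligne. See \cite[Theorems 2.5 and 2.6]{Edi92}.
\end{proof}

Let $\mathbf T\subset\End(J_0(N))$ be the ring generated by all Hecke operators $T_n$ with $n\geq1$. Recall that $N$ is odd.

\begin{lemma}\label{lemma:multone}
Let $\mathfrak M\subset\mathbf T$ be a maximal ideal containing $2$. Assume that its Galois representation $\rho_{\mathfrak M}$ is absolutely irreducible, and that $\rho_{\mathfrak M}(G_2)$ is not contained in the scalars. Then $J_0(N)[\mathfrak M]$ has dimension $2$ over $\mathbf T/\mathfrak M$, and it is isomorphic to $\rho_{\mathfrak M}$.
\end{lemma}
\begin{proof}
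See \cite[Proposition 2.4]{Buz00}, which builds on \cite{Maz77}, \cite[Theorem 9.2]{Edi92} and \cite{Buz01}.
\end{proof}

\subsection{Character groups of Jacobians}
For $E\mid N$ with $\mu(E)=1$, let $J^E$ be the Jacobian of the Shimura curve of discriminant $E$ and level $N/E$. Thus $J^1=J_0(N)$. The operators $T_\ell$ with $\ell\nmid N$ and the Atkin--Lehner involutions act on $J^E$ over $\Q$. Let $\Ta(J^E)$ be the $2$-adic Tate module.

By the theorems of Eichler--Shimura and Jacquet--Langlands, $\Ta(J^E)\otimes\Qb$ is a direct sum of the two-dimensional Galois representations $V_f$ of the newforms $f$ of level $N'$, where $E\mid N'\mid N$. Each $f\in H(N)$ occurs once. On $V_f$, the operator $T_\ell$ acts by $a_f(\ell)$. For $f\in H(N)$, the involution at $p$ acts by $a_f(p)$ if $p\mid E$, and by $-a_f(p)$ if $p\mid N/E$.

The variety $J^E$ has semistable reduction at each $p\mid N$. Let $Y_p(J^E)$ be the character group of the toric part of the reduction.

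\begin{lemma}\label{lemma:character}
Let $p\mid N$. The following statements hold, and all maps commute with $T_\ell$ for $\ell\nmid N$.
\begin{enumerate}
\item[(i)] If $p\nmid E$, then $Y_p(J^E)$ is isomorphic to the group of divisors of degree zero on $\X_{Ep,N}$.
\item[(ii)] If $p\mid E$, then the reduction is purely toric, and $Y_p(J^E)$ is isomorphic to the kernel of the pair of degeneracy maps $\Z[\X_{E/p,N}]\to\Z[\X_{E/p,N/p}]^2$.
\item[(iii)] There is a surjection $\Ta(J^E)\to Y_p(J^E)\otimes\Z_2$ which is invariant under the inertia group at $p$. If $p\mid E$, its kernel is isomorphic to $\Hom(Y_p(J^E),\Z_2)$ as a Hecke module.
\item[(iv)] The ring $\mathbf T$ acts on $Y=Y_p(J_0(N))$ through its $p$-new quotient. The action of $G_p$ on $Y$ is unramified, and $\Frob_p$ acts as $T_p$. For a maximal ideal $\mathfrak M$ containing $2$, the group $\Hom(Y/\mathfrak MY,\{\pm1\})$ embeds in $J_0(N)[\mathfrak M]$ as a $G_p$-module.
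\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) come from the Deligne--Rapoport and \v Cerednik--Drinfeld models. See \cite[\S\S3--4]{Rib90a}, and \cite{Buz97}, \cite{Helm07} for general $E$. Part (iii) is Grothendieck's orthogonality theorem \cite{SGA7}, together with the principal polarization of $J^E$. For (iv), see \cite[\S\S3 and 6]{Rib90a}.
\end{proof}

\section{Freeness of the Hecke modules}\label{sec:free}
In this section, we prove Lemmas \ref{lemma:structure} and \ref{lemma:free}.

\subsection{Local properties of $\rho$}
If $p\mid N_0$, then $p$ is odd and divides $d_F$ exactly once. So $\rho$ is tamely ramified at $p$, with inertia image generated by a transposition. At the other odd primes $\rho$ is unramified. Thus its prime-to-$2$ conductor is $N_0$.

At $2$, either $\rho$ is at most tamely ramified, or $\rho|_{G_2}$ cuts out a ramified quadratic extension of $\Q_2$. In the latter case, this extension has discriminant $(4)$, because $8\nmid d_F$. In both cases, the Serre weight of $\rho$ is $2$ (see \cite[\S2]{Ser87}).

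The only quadratic subfield of the Galois closure of $F$ is $K$, and $K\neq\Q(i)$. Hence $\rho$ remains surjective on $G_{\Q(i)}$, and it is not induced from $\Q(i)$. Finally, since $2$ and $q$ do not split in $K$,
\begin{equation}\label{eqn:transposition}
\text{each of }\rho(G_2)\text{ and }\rho(G_q)\text{ contains a transposition.}
\end{equation}

\subsection{Proof of Lemma \ref{lemma:structure}}
Let $f$ be a newform of level $N'\mid N$ with $a_f(\ell)\equiv\tr\rho(\Frob_\ell)$ for all $\ell\nmid2N$. Both $\bar\rho_f$ and $\rho$ have trivial determinant, so $\bar\rho_f\cong\rho\otimes\overline\F_2$ by the theorems of Chebotarev and Brauer--Nesbitt. Since $\bar\rho_f$ is unramified outside $2N'$, we get
\begin{equation}\label{eqn:new}
N_0\mid N',\qquad\text{and hence } N'=N\text{ if }q\mid N'.
\end{equation}

If $q\mid N_0$, then $H_\rho$ is non-empty by Lemma \ref{lemma:modular}(i). If $q\nmid N_0$, then $\rho(\Frob_q)$ is a transposition, and $H_\rho$ is non-empty by Lemma \ref{lemma:modular}(ii) and \eqref{eqn:new}.

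We claim that for every prime $p$, the reduction of $a_f(p)$ lies in $\F_2$ and is independent of $f\in H_\rho$. For $p\nmid2N$ this holds by definition, and for $p\mid N$ we have $a_f(p)=\pm1\equiv1$. For $p=2$, we use Lemma \ref{lemma:at2}. By \eqref{eqn:transposition}, the group $\rho(G_2)$ has order $6$ or $2$. If the order is $6$, then $\rho|_{G_2}$ is absolutely irreducible, so $a_f(2)\equiv0$. If the order is $2$, then $\rho|_{G_2}$ is unipotent, so $a_f(2)\equiv1$. This proves the claim. The ring $\prod_f\overline\Z_2$ is integral over $A$, so every maximal ideal of $A$ is the kernel of the reduction of one coordinate. By the claim, $A$ is local with residue field $\F_2$.

By the Chebotarev density theorem, we can choose a prime $\ell\nmid2N$ such that $\ell\equiv3\pmod4$ and $\rho(\Frob_\ell)$ has order $3$. Then $T_\ell\notin\fn$. On the constant functions, $T_\ell$ acts by the even number $\ell+1$, so the constants do not contribute to the localization at $\fn$. Since $q\mid D$, the decomposition \eqref{eqn:decomp} follows from Lemma \ref{lemma:JL} and \eqref{eqn:new}.

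It remains to prove the divisibility by $w_x$. Let $g$ represent $x$. An element $\gamma=g\kappa g^{-1}$ of $\Gamma_x$ permutes the cosets $h$ in \eqref{eqn:Hecke} through the action of $\kappa_\ell$ on $\mathbb P^1(\F_\ell)$. We have $\phi(g\kappa h)=\phi(\gamma gh)=\phi(gh)$, so the summand in \eqref{eqn:Hecke} is constant on $\Gamma_x$-orbits. If $\gamma$ has order $2$ in $\Gamma_x$, then $\gamma^2=-1$, since $B$ is a division algebra. As $-1$ is not a square modulo $\ell$, such a $\gamma$ has no fixed point on $\mathbb P^1(\F_\ell)$. Hence all stabilizers have odd order, and the size of every orbit lies in $w_x\Z_2$. Therefore
\[
(T_\ell\phi)(x)\in w_x\Z_2\qquad\text{for all }\phi\in\mathcal M_D.
\]
Since $T_\ell\notin\fn$, we have $\Lambda_D=T_\ell\Lambda_D$, and Lemma \ref{lemma:structure} follows.

\subsection{Proof of Lemma \ref{lemma:free}}
By Lemma \ref{lemma:structure}, for admissible $D$ we have
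\[
\Lambda_D\subset\Z_2[\X_{D,N}]^0\subset\Z_2[\X_{D,N}]\subset\mathcal M_D,
\]
where the superscript $0$ denotes degree zero. Localizing at $\fn$, we get
\begin{equation}\label{eqn:divisors}
\big(\Z_2[\X_{D,N}]^0\big)_\fn=\Z_2[\X_{D,N}]_\fn=\Lambda_D.
\end{equation}
Let $\fm$ be the maximal ideal of $A$. A faithful cyclic $A$-module is free of rank one. So by Nakayama's lemma, it suffices to show that
\begin{equation}\label{eqn:cyclic}
\dim_{\F_2}\Lambda_D/\fm\Lambda_D\leq1.
\end{equation}
We use induction on $\omega(D)$.

First let $D=q$, and put $Y=Y_q(J_0(N))$. By Lemma \ref{lemma:character}(i) and \eqref{eqn:divisors}, we can identify $\Lambda_q$ with $(Y\otimes\Z_2)_\fn$, which is a $\mathbf T$-stable direct summand of $Y\otimes\Z_2$. The ring $\mathbf T$ preserves each line in \eqref{eqn:decomp}. It acts on $\phi_f$ by the eigenvalues of a normalized eigenform in $S_2(\Gamma_0(N))$, and this eigenform is $f$ by strong multiplicity one. Thus $\mathbf T$ acts on $\Lambda_q$ through the natural surjection $\mathbf T\otimes\Z_2\to A$.

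Let $\mathfrak M\subset\mathbf T$ be the preimage of $\fm$. Then $\mathbf T/\mathfrak M=\F_2$, we have $\rho_{\mathfrak M}\cong\rho$, and $\Lambda_q/\fm\Lambda_q$ is a quotient of $Y/\mathfrak MY$. By \eqref{eqn:transposition} and Lemma \ref{lemma:multone}, we have $J_0(N)[\mathfrak M]\cong\rho$. Since $T_q\equiv1\pmod{\mathfrak M}$, Lemma \ref{lemma:character}(iv) embeds the dual of $Y/\mathfrak MY$ in the $G_q$-invariants of $\rho$. These have dimension at most one by \eqref{eqn:transposition}. This proves \eqref{eqn:cyclic} for $D=q$.

Now assume that $D$ is admissible and $\Lambda_D\cong A$. Let $p,r$ be distinct prime factors of $N/D$. Both divide $N_0$, because $q\mid D$. We will prove \eqref{eqn:cyclic} for $Dpr$. Put $J=J^{Dp}$ and $V=\Ta(J)_\fn$. By \eqref{eqn:new}, we have
\[
V\otimes\Qb=\bigoplus_{f\in H_\rho}V_f.
\]
The Hecke operators and the Atkin--Lehner involutions make $V$ an $A$-module, with a commuting action of $G_\Q$. A $\mathbb T$-linear map between any two of $V$, $\Lambda_D$, $\Hom(\Lambda_D,\Z_2)$ and $\Lambda_{Dpr}$ respects the decompositions according to $f$, so it is $A$-linear.

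Since $p\mid N_0$, no newform of level dividing $N/p$ reduces to $\rho$, by \eqref{eqn:new}. Hence $\Z_2[\X_{D,N/p}]_\fn=0$ by Lemma \ref{lemma:JL}. From Lemma \ref{lemma:character}(ii) and \eqref{eqn:divisors}, we get $(Y_p(J)\otimes\Z_2)_\fn\cong\Lambda_D$. Then Lemma \ref{lemma:character}(iii) gives an exact sequence of $A$-modules
\[
0\longrightarrow\Hom(\Lambda_D,\Z_2)\longrightarrow V\longrightarrow\Lambda_D\longrightarrow0.
\]
Both outer terms are isomorphic to $A$, by Lemma \ref{lemma:selfdual} and the induction hypothesis. So $V$ is free of rank two over $A$. For $\ell\nmid2N$, the element $\Frob_\ell$ acts on $V$ with trace $(a_f(\ell))_f$ and determinant $\ell$. Since $\rho$ is irreducible, it follows that $V/\fm V\cong\rho$.

Finally we work at the prime $r$. By Lemma \ref{lemma:character}(i), (iii) and \eqref{eqn:divisors}, there is a surjection of $A$-modules $V\to\Lambda_{Dpr}$ which is invariant under the inertia group at $r$. Hence $\Lambda_{Dpr}/\fm\Lambda_{Dpr}$ is a quotient of the coinvariants of $\rho$ under this inertia group. As $r\mid N_0$, the inertia image is generated by a transposition, so the coinvariants are one-dimensional. This proves \eqref{eqn:cyclic} for $Dpr$.

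Every admissible divisor of $N$ is obtained from $q$ by adding pairs of primes in this way. This proves Lemma \ref{lemma:free}, and the proof of Theorem \ref{thm:main} is complete.

\begin{thebibliography}{99}

\bibitem{Blo08} V. Blomer, \emph{On the central value of symmetric square $L$-functions}, Math. Z. 260 (2008).

\bibitem{BSP96} S. B\"ocherer and R. Schulze-Pillot, \emph{On the central critical value of the triple product $L$-function}, in Number Theory (Paris, 1993--1994), London Math. Soc. Lecture Note Ser. 235, 1996.

\bibitem{Buz97} K. Buzzard, \emph{Integral models of certain Shimura curves}, Duke Math. J. 87 (1997).

\bibitem{Buz00} K. Buzzard, \emph{On level-lowering for mod $2$ representations}, Math. Res. Lett. 7 (2000).

\bibitem{Buz01} K. Buzzard, \emph{A mod $\ell$ multiplicity one result}, appendix to K. Ribet and W. Stein, \emph{Lectures on Serre's conjectures}, IAS/Park City Math. Ser. 9, 2001.

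\bibitem{Car89} H. Carayol, \emph{Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires}, Duke Math. J. 59 (1989).

\bibitem{Duke95} W. Duke, \emph{The critical order of vanishing of automorphic $L$-functions with large level}, Invent. Math. 119 (1995).

\bibitem{Edi92} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992).

\bibitem{Edi97} B. Edixhoven, \emph{Serre's conjecture}, in Modular Forms and Fermat's Last Theorem, Springer, 1997.

\bibitem{GJR01} D. Ginzburg, D. Jiang and S. Rallis, \emph{Nonvanishing of the central critical value of the third symmetric power $L$-functions}, Forum Math. 13 (2001).

\bibitem{GK92} B. Gross and S. Kudla, \emph{Heights and the central critical values of triple product $L$-functions}, Compositio Math. 81 (1992).

\bibitem{SGA7} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, 1972.

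\bibitem{Helm07} D. Helm, \emph{On maps between modular Jacobians and Jacobians of Shimura curves}, Israel J. Math. 160 (2007).

\bibitem{HJL23} J. Hoffstein, J. Jung and M. Lee, \emph{Non-vanishing of symmetric cube $L$-functions}, J. Lond. Math. Soc. 107 (2023); arXiv:2109.10434.

\bibitem{HS26} B. Huang and A. S\"odergren, \emph{The first moment of symmetric cube $L$-functions}, arXiv:2611.32350.

\bibitem{IS00} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. 120 (2000).

\bibitem{JL70} H. Jacquet and R. Langlands, \emph{Automorphic Forms on $\GL(2)$}, Lecture Notes in Math. 114, 1970.

\bibitem{KK18} M. Kazalicki and D. Kohen, \emph{On a special case of Watkins' conjecture}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{KM19} K. Kedlaya and A. Medvedovsky, \emph{Mod-$2$ dihedral Galois representations of prime conductor}, Proceedings of ANTS XIII, Open Book Ser. 2, 2019.

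\bibitem{Khan10} R. Khan, \emph{Non-vanishing of the symmetric square $L$-function at the central point}, Proc. Lond. Math. Soc. 100 (2010).

\bibitem{KW09} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I)}, Invent. Math. 178 (2009).

\bibitem{KS99} H. Kim and F. Shahidi, \emph{Symmetric cube $L$-functions for $\GL_2$ are entire}, Ann. of Math. 150 (1999).

\bibitem{Maz77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Rib90a} K. Ribet, \emph{On modular representations of $\operatorname{Gal}(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem{Rib90b} K. Ribet, \emph{Raising the levels of modular representations}, S\'eminaire de Th\'eorie des Nombres, Paris 1987--88, Progr. Math. 81, 1990.

\bibitem{Ser87} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de $\operatorname{Gal}(\overline\Q/\Q)$}, Duke Math. J. 54 (1987).

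\end{thebibliography}

\end{document}
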